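\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\T}{\Theta}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Curves in theta divisors]{Curves in theta divisors and\\
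rational equivalence in the abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

This paper concerns the search for curves which solve the Hodge conjecture for the primitive cohomology of a theta divisor. We show that, in every dimension, the main part of the Abel-Jacobi map of a family of curves in a very general theta divisor is controlled by the classes of these curves in the Chow group of the {\em abelian variety}.

Let $(A,\T)$ be a complex principally polarized abelian variety ({\em ppav}) of dimension $g\geq 4$, with $\T$ smooth and symmetric. Write $i:\T\ra A$ for the inclusion and
\[
K:=\ker\left(i_*:H^{g-1}(\T,\bQ)\lra H^{g+1}(A,\bQ)\right)
\]
for the primitive (or primal) cohomology of $\T$. This Hodge structure has level $g-3$. It splits as $K=K_+\oplus K_-$, where $-1$ acts on $K_\pm$ by $\pm(-1)^g$. The summand $K_+$ contains all of $K^{g-2,1}$, and $K_-$ has level at most $g-5$.

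A family of curves in $\T$ with smooth projective base $S$ has an Abel-Jacobi map
\[
AJ:H_{g-3}(S,\bQ)\lra H^{g-1}(\T,\bQ).
\]
We denote by $AJ_+$ its component in $K_+$. According to the generalized Hodge conjecture, there should be a family for which the image of $AJ$ contains $K$. Using Prym varieties, this problem was solved by Izadi and van Straten \cite{IS} for $g=4$ and by Izadi, Tam\'as and Wang \cite{ITW} for $g=5$. It is open for $g\geq6$. It is one of the reasons why Izadi \cite{I} tries to produce curves in general ppav by deforming the curves
\[
X_e(g^1_d)=\{D\in C^{(e)}: D\leq D'\hbox{ for some }D'\in g^1_d\}
\]
of a jacobian.

By its definition, $K$ leaves no trace in the cohomology of $A$. One might therefore expect that only the position of the curves inside $\T$ matters, and that suitable translates of a known curve, or suitable complete intersections, could solve the problem. Our main result shows that this is not so.

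\begin{theorem}\label{mainthm}
Let $(A,\T)$ be a very general ppav of dimension $g\geq4$. Let $Z$ be a family of $1$-cycles on $\T$ parametrized by $S$, and $Y$ a family of $1$-cycles on $A$ parametrized by $T$. Suppose that $\phi:S\ra T$ is a morphism such that
\[
i_*Z_s=Y_{\phi(s)}\quad\hbox{in }CH_1(A)_\bQ\quad\hbox{for all }s\in S.
\]
Then $AJ_+$ factors through $\phi_*:H_{g-3}(S,\bQ)\ra H_{g-3}(T,\bQ)$.
\end{theorem}

Neither the cycles $Y_t$ nor the rational equivalences are required to lie in $\T$. The statement is false for $K_-$ (see \ref{sharp}). Together with a study of the Hodge substructures of $K_+$, the theorem gives the following vanishing result.

\begin{corollary}\label{corvan}
Let $(A,\T)$ be very general of dimension $g\geq4$, and let $Y_1,Y_2,\ldots$ be countably many families of $1$-cycles on $A$, with bases $T_1,T_2,\ldots$. Assume that
\begin{itemize}
\item either every $T_j$ is a power of $A$,
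\item or $g\geq6$ and every $T_j$ is a product of abelian varieties and of smooth projective varieties of dimension at most $g-5$.
\end{itemize}
If $Z$ is a family of $1$-cycles on $\T$ such that each $i_*Z_s$ is a linear combination, in $CH_1(A)_\bQ$, of members of the $Y_j$, then $AJ_+=0$.
\end{corollary}

This excludes, whatever their degree, all complete intersections in $A$ and all translates of countably many given curves. For $g\geq6$ it also excludes the curves $X_e(g^1_d)$ attached to any given curves $C\ra A$, for instance to the Prym-Tyurin curves which uniformize abelian sixfolds \cite{ADFIO}. In the opposite direction, every solution of the Hodge conjecture for $\T$ produces new cycle classes on $A$.

\begin{corollary}\label{corchow}
Let $(A,\T)$ be very general of dimension $g\geq4$ and suppose that $AJ_+\neq0$ for some family of curves in $\T$. Then there is no countable set of cycles whose translates, together with the divisors, generate $CH^*(A)_\bQ$ under the intersection and Pontryagin products. For $g=4$ and $g=5$ this conclusion holds unconditionally.
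\end{corollary}

We neither prove nor disprove the conjecture for $g\geq6$. What we obtain is a condition which every solution must satisfy. In particular, if the rational Chow ring of a very general abelian variety were generated by divisors in a single dimension $g\geq4$, the conjecture would be false.

Here is the idea of the proof. Although $K$ maps to zero in the cohomology of $A$, it is tied to the primitive part $P$ of $H^g(A,\bQ)$ by the extension
\[
0\lra K\lra H^g(A,\T;\bQ)\lra P\lra0.
\]
When $(A,\T)$ moves, the rational equivalences in Theorem \ref{mainthm} provide a flat map from $H^g(A,\T;\bQ)$ to a quotient of $H^{g-3}(S,\bQ)$, which extends the transpose of $AJ$. For reasons of Hodge type, this map kills the holomorphic $g$-form $\omega$ of $A$, hence all the derivatives of $\omega$. Now the absolute periods of $\omega$ are affine functions on the lines of rank one in Siegel space, while its relative periods are not, because of the heat equation. We deduce that a flat rational map which kills $\omega$ kills all of $K_+$.

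Spreading out a rational equivalence is the method of Bloch and Srinivas \cite{BS}. Cycles on generic abelian varieties were studied by means of the universal family by Nori \cite{N} and Fakhruddin \cite{F}, who found nontrivial Griffiths groups in low dimensions. Corollary \ref{corchow} is of a different nature, since a countable set of cycles always generates the Griffiths groups. The dual of the above extension is used in \cite{IW1} to compute the Hodge numbers of $K$. The motive of $K$ was constructed by Diaz \cite{Di}, and push-forward on the Chow groups of an ample divisor is studied in \cite{BIL}. The invariant of Hodge structures which we use in Section \ref{sectsub} is due to Deligne \cite{DK3} and Schoen \cite{Sc}.

Plan of the paper: Section \ref{sectper} introduces the relative periods of $\omega$ and their second derivatives. In Section \ref{sectvan} we evaluate these on vanishing cycles and show that they generate $K_+$. In Section \ref{sectsub} we rule out three kinds of Hodge substructures of $K_+$. In Section \ref{sectsplit} we construct the flat map and prove Theorem \ref{mainthm}. The corollaries are proved in Section \ref{sectconsq}. Two auxiliary facts are kept for the Appendix.

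\section*{Notation and Conventions}

Cohomology groups, Chow groups and local systems have rational coefficients. The involution $-1$ of $A$ and of $\T$ is denoted by $\iota$, and the intersection form on $H^{g-1}(\T)$ by $\langle\ ,\ \rangle$. There is an orthogonal decomposition
\[
H^{g-1}(\T)=i^*H^{g-1}(A)\oplus K_+\oplus K_-.
\]
We have $K^{g-1,0}=0$ (\cite{IW1} Lemma 1.3). The space $K^{g-2,1}$ is spanned by residues of $g$-forms with a double pole on $\T$. It lies in $K_+$ because theta functions of order two are even. Note that for odd $g$ our $K_+$ is the anti-invariant part of $K$.

The {\em level} of a Hodge structure $V$ is the largest $|p-q|$ with $V^{p,q}\neq0$. All our pure Hodge structures are polarizable, so that their quotients are isomorphic to substructures. We omit Tate twists where they play no role.

A {\em family of $1$-cycles} on a smooth projective variety $X$ is a class $Z\in CH^{\dim X-1}(S\times X)$, where the base $S$ is smooth, projective and connected. Its members are the classes $Z_s\in CH_1(X)$. It induces morphisms of Hodge structures $Z^*:H^k(X)\ra H^{k-2}(S)(-1)$. For $X=\T$, the map $AJ_+$ is the transpose of $Z^*|_{K_+}$. The conclusion of Theorem \ref{mainthm} can therefore be written
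\begin{equation}\label{eqgoal}
Z^*(K_+)\subset\phi^*H^{g-3}(T).
\end{equation}

Let $\bH_g$ be Siegel space, $\vartheta(\tau,z)$ Riemann's theta function and $\cM:=\bH_g/\Gamma(8)$ the fine moduli space of ppav with level $8$ structure. The equation $\vartheta=0$ defines a symmetric relative theta divisor $\cD$ in the universal family $\cA\ra\cM$. We use the same letters for the pull-backs of $\cA$ and $\cD$ to other bases. We let $\cM^\circ\subset\cM$ be the open set where the theta divisor is smooth. After a translation by a point of order two, our pair $(A,\T)$ is a fiber of $(\cA,\cD)$.

A point of $\cM^\circ$ is {\em very general} if it lies in no proper subvariety defined over $\overline\bQ$, and if all the Hodge tensors of $H^1(A)\oplus K$ at this point remain Hodge under parallel transport along all paths in $\cM^\circ$. These conditions remove countably many proper closed analytic subsets.

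We will use the {\em theorem of the fixed part} (\cite{SZ}, \cite{PS} Chapter 14): the global flat sections of an admissible variation of mixed Hodge structure on a smooth connected variety carry a functorial mixed Hodge structure, for which evaluation at any point is a morphism. All the variations below come from geometry and are admissible.

\section{The relative periods of $\omega$ and their derivatives}\label{sectper}

\subsection{} Put $E:=H^g(A,\T)$ and $P:=\ker(i^*:H^g(A)\ra H^g(\T))$. By the Lefschetz hyperplane theorem, $i_*$ is injective on $H^g(\T)$. So $P$ is the kernel of cup product with $[\T]$, that is, the primitive cohomology of $A$ in degree $g$. The cohomology sequence of the pair $(A,\T)$ gives an exact sequence
\begin{equation}\label{seqE}
0\lra K\lra E\lra P\lra0
\end{equation}
of variations of mixed Hodge structure on $\cM^\circ$, on which $\iota$ acts.

The form $\omega:=dz_1\wedge\ldots\wedge dz_g$ is closed and restricts to zero on $\T$. On the inverse image of $\cM^\circ$ in $\bH_g$ it defines a holomorphic section of $E\otimes\cO$ which spans the line bundle $F^gE$. Its value on a flat family of relative cycles $\gamma\in H_g(A,\T)$ is $\int_\gamma\omega$.

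\subsection{} For $\xi\in\bC^g$, let $\partial_\xi$ be the constant vector field on $\bH_g$ given by the symmetric matrix $\xi\,{}^t\xi$. Let $\nabla_\xi$ be the corresponding Gauss-Manin derivative and put
\[
\kappa_\xi:=\nabla_\xi\nabla_\xi\,\omega.
\]

\begin{lemma}\label{lemkappa}
The section $\kappa_\xi$ takes its values in $K_+^{g-2,1}$.
\end{lemma}

\begin{proof}
The periods of $\omega$ on $H_g(A)$ are linear combinations of the maximal minors of the matrix $(1,\tau)$. These minors are affine functions of $s$ on the line $\tau+s\,\xi\,{}^t\xi$, because $\xi\,{}^t\xi$ has rank at most one. Hence $\kappa_\xi$ maps to zero in $P\otimes\cO$ and lies in $K\otimes\cO$. Since $\iota^*\omega=(-1)^g\omega$, it lies in $K_+\otimes\cO$. By Griffiths transversality it lies in $F^{g-2}$, and $F^{g-2}K=K^{g-2,1}$.
\end{proof}

\subsection{}\label{defE0} On a small connected open set, let $E_0\subset E$ be the annihilator of the space of rational flat classes $\gamma$ for which $\int_\gamma\omega$ vanishes identically. In other words, $E_0$ is the smallest rational flat subspace such that $\omega$ is a section of $E_0\otimes\cO$. By the identity theorem, it does not change when the open set is shrunk. It depends only on the line bundle $F^gE$, so we obtain a local subsystem $E_0\subset E$ on $\cM^\circ$. By Lemma \ref{lemkappa}, every $\kappa_\xi$ is a section of $(E_0\cap K_+)\otimes\cO$.

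\section{The vanishing cycles in $K_+$}\label{sectvan}

\subsection{} The complement $N:=\cM\setminus\cM^\circ$ is the Andreotti-Mayer divisor. At a general point of any component of $N$, the singular locus of $\T$ is of the form $\{x,-x\}$ and consists of one or two points \cite{Deb}. These are ordinary double points (see \cite{GS} and \cite{FGSV}). We call such points of $N$ {\em good}. The other points of $N$ lie in a closed subset of codimension at least $2$ in $\cM$.

We work near a lift $\tau_0\in\bH_g$ of a good point. The nondegenerate critical point $x$ of $\vartheta(\tau_0,\cdot)$ deforms to a critical point $x(\tau)$, with critical value
\[
t(\tau):=\vartheta(\tau,x(\tau)).
\]
Since $\vartheta$ is even, $N$ is given near $\tau_0$ by $t=0$. The heat equation gives
\[
\partial_\xi t=\frac{1}{4\pi\sqrt{-1}}\sum_{j,k}\xi_j\xi_k\frac{\partial^2\vartheta}{\partial z_j\partial z_k}(\tau,x(\tau)).
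\]
We can therefore fix $\xi$ with $\partial_\xi t(\tau_0)\neq0$.

By the Morse lemma with parameters, there are coordinates $u_1,\ldots,u_g$ on the fibers, centered at $x(\tau)$, in which $\vartheta=t-\sum u_j^2$. For $t\neq0$ the ball
\[
\Delta:=\{u=\sqrt t\,v: v\in\bR^g,\ |v|\leq1\}
\]
is a relative cycle of $(A,\T)$ whose boundary is the vanishing sphere at $x$. This sphere bounds in $A$, so its Poincar\'e dual $\delta_x$ belongs to $K$. We denote by $\delta$ the component of $\delta_x$ in $K_+$ and call it the {\em vanishing class} of the good point. It is defined up to sign.

\begin{lemma}\label{lemlocal}
For $\tau\notin N$ close to $\tau_0$:
\begin{enumerate}
\item $\langle\kappa_\xi,\delta\rangle\neq0$. In particular, the components of $\delta$ of types $(g-2,1)$ and $(1,g-2)$ are nonzero.
\item The local monodromy $\sigma$ around $N$ acts on $K_+$ by
\[
\sigma\alpha=\alpha+c\langle\alpha,\delta\rangle\delta
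\]
for some nonzero rational number $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega=J(\tau,u)\,du_1\wedge\ldots\wedge du_g$, where $J$ does not vanish. Then
\[
\int_\Delta\omega=t^{g/2}\int_{|v|\leq1}J(\tau,\sqrt t\,v)\,dv=t^{g/2}h(\tau).
\]
The last integral is even in $\sqrt t$, so $h$ is holomorphic, and $h(\tau_0)\neq0$. Since $\kappa_\xi$ lies in $K_+\otimes\cO$, we obtain
\[
\pm\langle\kappa_\xi,\delta\rangle=\partial_\xi^2\int_\Delta\omega
=t^{g/2-2}\left(\frac g2\left(\frac g2-1\right)(\partial_\xi t)^2h+O(t)\right)\neq0.
\]
The assertion about types follows from Lemma \ref{lemkappa} and the fact that $\delta$ is real.

For the second part we apply the Picard-Lefschetz formula. If $x=-x$, then $\iota^*\delta_x=\pm\delta_x$. As $\delta\neq0$, we have $\delta=\delta_x$ and the formula holds with $c=\pm1$. If $x\neq-x$, the two vanishing spheres are disjoint, with classes $\delta_x$ and $\iota^*\delta_x$. For $\alpha\in K_+$ we then have
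\[
\sigma\alpha-\alpha=\pm\langle\alpha,\delta_x\rangle\left(\delta_x+(-1)^g\iota^*\delta_x\right)=\pm2\langle\alpha,\delta\rangle\delta.\qedhere
\]
\end{proof}

\subsection{} The next lemma allows us to pass from this local computation to all of $K_+$.

\begin{lemma}\label{lemglobal}
Every nonzero local subsystem $V\subset K_+$ on $\cM^\circ$ contains the vanishing class of some good point.
\end{lemma}

\begin{proof}
Suppose it contains none. By Lemma \ref{lemlocal}(2), $V$ is then orthogonal to every vanishing class $\delta$. Being contained in $K_+$, it is orthogonal to $\delta_x$ and $\iota^*\delta_x$ as well.

By Appendix \ref{appcurve}, there is a smooth complete curve $C\subset\cM$ which meets $N$ transversally at good points, and $U:=(\cA\setminus\cD)|_C$ is affine. Let $q:\cD|_C\ra C$ and $f:U\ra C$ be the projections. The local monodromies of $V$ are trivial, so $V$ extends from $C\setminus N$ to a local system $V_C$ on $C$.

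Up to homotopy, a singular fiber of $q$ is obtained from a nearby smooth fiber by attaching $g$-cells along the vanishing spheres. Its cohomology in degree $g-1$ is therefore the annihilator of these spheres in $H^{g-1}(\T)$. So the inclusion of $V$ in $K$ extends to a morphism $V_C\ra R^{g-1}q_*\bQ$. We compose it with the coboundary map to get
\[
V_C\lra R^gf_!\bQ.
\]
This morphism is nonzero, since over $C\setminus N$ it is the inclusion $V\subset K\subset E$.

The fibers of $f$ are smooth and affine of dimension $g$, so $R^jf_!\bQ=0$ for $j<g$. The Leray spectral sequence gives
\[
H^g_c(U,f^*V_C^\vee)=H^0(C,R^gf_!\bQ\otimes V_C^\vee)\neq0.
\]
This contradicts Artin's vanishing theorem, because $U$ is smooth and affine of dimension $g+1$.
\end{proof}

\begin{proposition}\label{propE0}
We have $K_+\subset E_0$.
\end{proposition}

\begin{proof}
Put $K_0:=E_0\cap K_+$ and let $\delta$ be the vanishing class of a good point. By \ref{defE0} and Lemma \ref{lemlocal}(1), some $\alpha\in K_0$ satisfies $\langle\alpha,\delta\rangle\neq0$. Then $\sigma\alpha-\alpha$ is a nonzero multiple of $\delta$, so $\delta\in K_0$. The local system $K_+$ is semisimple (\cite{DH} Th\'eor\`eme 4.2.6). A complement of $K_0$ in it contains no vanishing class, hence is zero by Lemma \ref{lemglobal}.
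\end{proof}

\section{The Hodge substructures of $K_+$}\label{sectsub}

\subsection{}\label{defwidth} Let $V$ be a pure Hodge structure and $\fm(V)\subset\operatorname{End}(V)$ the Lie algebra of its Mumford-Tate group. The operator $H$ which acts by $(p-q)/2$ on $V^{p,q}$ belongs to $\fm(V)_\bC$. We call the largest eigenvalue of $\operatorname{ad}H$ on $\fm(V)_\bC$ the {\em width} of $V$ (compare \cite{DK3} and \cite{Sc}).

The width is at most the level. The class of Hodge structures of width at most $k$ is stable under direct sums, tensor products, subquotients and Tate twists. Indeed, the Lie algebra of a structure obtained in this way from $V$ and $V'$ is a subquotient of $\fm(V)\oplus\fm(V')$, up to scalars.

\begin{proposition}\label{propsub}
Let $(A,\T)$ be very general and let $V\subset K_+$ be a nonzero Hodge substructure. Then
\begin{enumerate}
\item $V$ has level $g-3$,
\item $V$ is not a quotient of a sum of Tate twists of tensor powers of $H^1(A)$,
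\item if $g\geq6$, the width of $V$ is at least $g-4$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k=1,2,3$, let $V_k$ be the sum of the substructures for which assertion $(k)$ fails. If $V_k\neq0$, then $(k)$ fails for $V_k$ itself. Parallel transport between very general points preserves Hodge tensors. It therefore preserves Hodge substructures, morphisms and Mumford-Tate groups, as well as the Hodge numbers of the substructures and of the Lie algebras. So $V_k$ defines a local subsystem of $K_+$ which has the same description at every very general point.

Suppose $V_k\neq0$. By Lemma \ref{lemglobal} we may move to a very general point, close to a good point, where $V_k$ contains the vanishing class $\delta$. The intersection form is nondegenerate on $V_k$.

For $k=1$, this contradicts Lemma \ref{lemlocal}(1).

For $k=2$, note that $\sigma$ acts trivially on $H^1(A)$. So, if $u$ is a morphism of Hodge structures from a twisted tensor power of $H^1(A)$ to $K_+$, then $\sigma u$ is one too. Since the images of such $u$ span $V_2$, the restriction of $\sigma$ to $V_2$ is a morphism of Hodge structures. Hence $(\sigma-1)V_2=\bQ\delta$ is a Hodge substructure of rank one. But $\delta$ has nonzero components of the two distinct types $(g-2,1)$ and $(1,g-2)$.

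Let now $k=3$. Put $m:=(g-3)/2$ and write $\delta=\sum_{|j|\leq m}\delta_j$ with $H\delta_j=j\delta_j$. We know that $\delta_{\pm m}\neq0$. Denote by $u\otimes v$ the endomorphism $\alpha\mapsto\langle\alpha,v\rangle u$ of $V_3\otimes\bC$, so that $\sigma=1+c\,\delta\otimes\delta$. As $H$ is skew and $\sigma$ is an isometry, we have
\[
[H,u\otimes v]=Hu\otimes v+u\otimes Hv,\qquad (u\otimes v)\sigma^{-1}=u\otimes\sigma v.
\]
Since $\sigma$ normalizes $\fm(V_3)$, the operator
\[
X:=\sigma H\sigma^{-1}-H=-c\left(H\delta\otimes\sigma\delta+\delta\otimes\sigma H\delta\right)
\]
lies in $\fm(V_3)_\bC$, and so do its components in the eigenspaces of $\operatorname{ad}H$. It suffices to find a nonzero component with eigenvalue at least $g-4$.

If $g$ is even, the form is alternating and $\sigma\delta=\delta$. The component of $X$ with eigenvalue $2m=g-3$ is
\[
-c\left(2m+c\langle H\delta,\delta\rangle\right)\delta_m\otimes\delta_m.
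\]
Replacing $\sigma$ by $\sigma^2$ replaces $c$ by $2c$, and at least one of the two components so obtained is nonzero.

If $g$ is odd, the form is symmetric. Then $\langle H\delta,\delta\rangle=0$, and $\sigma$, being an isometry, is the reflection in $\delta$. So $X=c(H\delta\otimes\delta-\delta\otimes H\delta)$, and its component with eigenvalue $2m-1=g-4$ is
\[
c\left(\delta_m\otimes\delta_{m-1}-\delta_{m-1}\otimes\delta_m\right).
\]
This is nonzero if $\delta_{m-1}\neq0$. As very general points are dense, it remains to exclude the case where the $C^\infty$ section $\delta_{m-1}$ vanishes identically near the good point.

The operator $\nabla^{1,0}$ sends sections of index $j$ to sums of sections of indices $j$ and $j-1$. The operator $\nabla^{0,1}$ sends them to indices $j$ and $j+1$. If $\delta_{m-1}\equiv0$, then $\delta-\delta_m$ involves only indices $\leq m-2$, and $\nabla\delta=0$ forces $\nabla\delta_m=0$. Going around $N$ changes the sign of $\delta$, hence that of the flat section $\delta_m$. Thus $\sigma\delta_m=-\delta_m$ and $\delta_m$ is a nonzero multiple of $\delta$. This is impossible because $\delta_{-m}\neq0$.
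\end{proof}

\section{The flat map attached to a rational equivalence}\label{sectsplit}

In this section we assume the hypotheses of Theorem \ref{mainthm}.

\subsection{} The cycle $(1\times i)_*Z-(\phi\times1)^*Y$ vanishes on every fiber of $S\times A\ra S$. It therefore vanishes in $CH^{g-1}(S^\circ\times A)$ for some dense open subset $S^\circ\subset S$ (\cite{BS}, \cite{V} Theorem 3.1).

All our data, including this rational equivalence, are defined over a finitely generated extension of $\overline\bQ$. We spread them out. Since $(A,\T)$ is very general, the resulting base dominates $\cM$. After shrinking it we obtain:
\begin{itemize}
\item a smooth connected complex variety $B$ with a smooth morphism to $\cM^\circ$, and the induced families $\pi:\cA\ra B$ and $q:\cD\ra B$;
\item smooth projective families $\cS\ra B$ and $\rho:\cT\ra B$, with a $B$-morphism $\phi:\cS\ra\cT$;
\item a fiberwise dense open subset $\cS^\circ\subset\cS$ such that $p:\cS^\circ\ra B$ has a smooth projective compactification with relative normal crossings boundary;
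\item cycles $\cZ$ on $\cS\times_B\cD$ and $\cY$ on $\cT\times_B\cA$ satisfying
\begin{equation}\label{eqspread}
(1\times i)_*\cZ=(\phi\times1)^*\cY\quad\hbox{in }CH^{g-1}(\cS^\circ\times_B\cA).
\end{equation}
\end{itemize}
The original data form the fiber over a point $b_0\in B$. This point is generic over $\overline\bQ$, so it is not lost in the shrinking. We denote the local systems on $B$ by the names of their fibers.

Let $W$ be the image of $H^{g-3}(S)$ in
\[
Q:=H^{g-3}(S^\circ)/\phi^*H^{g-3}(T).
\]
Then $Q$ is a variation of mixed Hodge structure whose Hodge types $(a,b)$ satisfy $0\leq a,b\leq g-3$, and $W$ is a pure subvariation of weight $g-3$. The family $Z$ induces a morphism of variations
\[
\zeta:K\lra W(-1).
\]

\begin{lemma}\label{lemextend}
The map $\zeta$ extends to a morphism of local systems $r:E\ra W(-1)$ on $B$.
\end{lemma}

\begin{proof}
Pull-back, cup product with the class of $\cY$ or of $\cZ$, and integration along the compact fibers $A$ or $\T$, define the vertical arrows in the following diagram in the derived category of sheaves on $B$:
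\[
\begin{array}{ccc}
R\pi_*\bQ&\stackrel{i^*}{\lra}&Rq_*\bQ\\
\downarrow&&\downarrow\\
R\rho_*\bQ[-2]&\stackrel{\phi^*}{\lra}&Rp_*\bQ[-2].
\end{array}
\]
By the projection formula and base change, the two compositions are the morphisms defined in the same way by the cohomology classes of the two sides of (\ref{eqspread}). So the square commutes.

We complete it to a morphism of distinguished triangles and take cohomology sheaves. This gives a commutative diagram of local systems with exact rows
\[
\begin{array}{ccccccccc}
0&\lra&K&\lra&E&\lra&P&\lra&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\lra&Q&\lra&G&\lra&H^{g-2}(T),&&
\end{array}
\]
where the left vertical map is $\zeta$ and $G$ is the cohomology sheaf of degree $g-1$ of the cone of the lower horizontal arrow.

The variation $H^{g-2}(T)$ has level less than $g$. By Appendix \ref{applevel}, the right vertical map is zero. Hence the middle one is a map $r:E\ra Q$. Since $r(K)\subset W$, it induces a map $P\ra Q/W$. The graded pieces of the weight filtration of $Q/W$ have level at most $g-3$. So this map is also zero by Appendix \ref{applevel}, and $r$ takes its values in $W$.
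\end{proof}

\subsection{} The map $r$ was constructed topologically. We now check that it respects the Hodge filtration.

\begin{lemma}\label{lemkill}
We have $r(\omega)=0$.
\end{lemma}

\begin{proof}
By the theorem of the fixed part, restriction of flat homomorphisms
\[
\Hom_B(E,W(-1))\lra\Hom_B(K,W(-1))
\]
is a morphism of mixed Hodge structures. It is injective, because its kernel $\Hom_B(P,W(-1))$ is zero by Appendix \ref{applevel}. The image $\zeta$ of $r$ lies in $F^0$. By strictness, $r$ lies in $F^0$. Therefore, at each point of $B$,
\[
r(F^gE)\subset F^g(W(-1))=F^{g-1}W=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}} The kernel of $r$ is a rational local subsystem of $E$ on $B$, and $\omega$ is a section of $\ker(r)\otimes\cO$ by Lemma \ref{lemkill}. The map $B\ra\cM^\circ$ is open, so $\ker(r)$ contains the pull-back of $E_0$ by \ref{defE0}. By Proposition \ref{propE0} it contains $K_+$. At the point $b_0$, this says that
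\[
Z^*(K_+)\subset\phi^*H^{g-3}(T)+\ker\left(H^{g-3}(S)\ra H^{g-3}(S^\circ)\right).
\]
The last kernel consists of classes supported on a divisor, so it has no component of type $(g-3,0)$. Hence the image of $K_+$ in $H^{g-3}(S)/\phi^*H^{g-3}(T)$ has level less than $g-3$. Up to a twist, this image is isomorphic to a Hodge substructure of $K_+$. By Proposition \ref{propsub}(1) it is zero, which proves (\ref{eqgoal}).\qed

\section{The consequences of Theorem \ref{mainthm}}\label{sectconsq}

\subsection{Proof of Corollary \ref{corvan}} For indices $j_1,\ldots,j_n$, not necessarily distinct, and rational numbers $a_1,\ldots,a_n$, consider the family
\[
Y=\sum a_kY_{j_k}\quad\hbox{with base}\quad T=T_{j_1}\times\ldots\times T_{j_n}.
\]
The set of $(s,t)\in S\times T$ with $i_*Z_s=Y_t$ is a countable union of closed subvarieties (\cite{V} Lemma 3.2). There are countably many families $Y$, and by hypothesis the projections of all these subvarieties cover $S$. One of them therefore surjects onto $S$. Let $S'$ be a desingularization of it, with projections $\psi:S'\ra S$ and $\phi:S'\ra T$.

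Theorem \ref{mainthm}, applied to the pull-back of $Z$ to $S'$, gives
\[
V:=\psi^*Z^*(K_+)\subset\phi^*H^{g-3}(T).
\]
So $V$ is a subquotient of $H^{g-3}(T)$ and, up to a twist, it is isomorphic to a substructure of $K_+$. If $T$ is a power of $A$, then $V=0$ by Proposition \ref{propsub}(2). In the second case of the corollary, the cohomology of $T$ is built from Hodge structures of level at most $g-5$ by sums, tensor products and subquotients. By \ref{defwidth} its width is at most $g-5$, and $V=0$ by Proposition \ref{propsub}(3). Since $\psi^*$ is injective, $Z^*(K_+)=0$.\qed

\subsection{Proof of Corollary \ref{corchow}} Let $\Sigma$ be a countable set of cycles of pure dimension on $A$. We may assume that it contains $A$, $\T$ and the origin. As $A$ is very general, every divisor class is a linear combination of translates of $\T$.

Choose $n$ elements of $\Sigma$ and a way of combining them by intersection and Pontryagin products. Translating the $n$ factors independently gives a family of cycles with base $A^n$. There are countably many such families, and their members span the ring in the statement. If this ring contained $CH_1(A)$, then Corollary \ref{corvan} would give $AJ_+=0$ for every family of curves in $\T$.

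For $g=4$ and $g=5$, the families of \cite{IS} and \cite{ITW} have Abel-Jacobi images which project onto $K$. Since $K_+\neq0$ by Lemma \ref{lemlocal}, they satisfy $AJ_+\neq0$.\qed

\subsection{} We now return to the curves of \cite{I}. A morphism $C\ra A$ from a smooth complete curve induces sum maps $C^{(e)}\ra A$. Each pencil $g^1_d$ on $C$ thus gives $1$-cycles $X_e(g^1_d)$ on $A$, for $1\leq e\leq d$.

\begin{corollary}\label{corX}
Let $(A,\T)$ be very general of dimension $g\geq6$, and fix countably many morphisms from smooth complete curves to $A$. Let $Z$ be a family of $1$-cycles on $\T$ whose members are, in $CH_1(A)$, linear combinations of complete intersections and of translates of the cycles $X_e(g^1_d)$. Here $e$, $d$ and the pencils on the given curves are arbitrary. Then $AJ_+=0$.
\end{corollary}

\begin{proof}
Let $L$ be the line bundle of the pencil and $V^e_L$ the vector bundle on $C^{(e)}$ with fiber $H^0(L|_D)$ at $D$. The curve $X_e(g^1_d)$ is the locus where two sections of $V^e_L$ are dependent, and it has the expected dimension (\cite{I} Section 1). Its class is therefore $c_{e-1}(V^e_L)$. Using a Poincar\'e bundle, we see that the images of these classes in $A$ and their translates are members of one family with base $Pic^dC\times A$. Complete intersections are linear combinations of members of a family with base $A^{g-1}$. We conclude by Corollary \ref{corvan}.
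\end{proof}

For $g=6$ this applies to the Prym-Tyurin curves of \cite{ADFIO}. The corollary says nothing about proper components of the curves $X_e(g^1_d)$. Nor does it exclude curves obtained by deforming some $X_e(g^1_d)$ out of a jacobian, since $C$ need not survive the deformation.

\subsection{}\label{sharp} Finally, $K_+$ cannot be replaced by $K$ in Theorem \ref{mainthm}. For $g=5$, the space $K_-$ is nonzero and of type $(2,2)$ (see \cite{IW2}). By \cite{ITW} and the Lefschetz theorem on $(1,1)$-classes, it consists of algebraic classes. So there is a surface in $\T$ whose class has a nonzero component in $K_-$. A pencil of curves on this surface is a family with base $\bP^1$, and $AJ$ sends the fundamental class of $\bP^1$ to the class of the surface. Yet the members of the pencil are all rationally equivalent, so that one may take $T$ to be a point.

\section{Appendix}

\subsection{Complete curves in $\cM$}\label{appcurve} The Satake compactification of $\cM$ is projective and its boundary has codimension $g\geq2$. A general complete intersection curve $C$ in it is therefore smooth, complete and contained in $\cM$, and it meets $N$ transversally at good points only. We check that $\cD|_C$ is ample on $\cA|_C$, so that its complement is affine.

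Let $\pi:\cA|_C\ra C$ be the projection and $M$ the restriction of $\cO(\cD|_C)$ to the zero section. By the transformation law of $\vartheta$, a positive power of $M$ is a positive power of the determinant of the Hodge bundle. So $M$ is ample on $C$. The bundle $\cL:=\cO(\cD|_C)\otimes\pi^*M^{-1}$ is relatively ample, symmetric and trivial on the zero section. Hence $[n]^*\cL\cong\cL^{n^2}$. For large $n$, the bundle $\cL\otimes\pi^*M^{n^2}$ is ample. So is its pull-back by the finite morphism $[n]$, which is
\[
\cL^{n^2}\otimes\pi^*M^{n^2}\cong\cO(n^2\cD|_C).
\]

\subsection{Flat maps from $P$}\label{applevel} Let $B$ be a smooth connected variety dominating $\cM$, and $V$ a polarizable variation of Hodge structure on $B$ of level less than $g$. We claim that every morphism of local systems $P\ra V$ is zero.

The image of $\pi_1(B)$ has finite index in $Sp_{2g}(\bZ)$, hence is Zariski dense in $Sp_{2g}(\bC)$. So $P\otimes\bC$ is an irreducible local system on $B$. By the theorem of the fixed part, the Hodge components of a flat map $P\ra V$ are flat. A nonzero such component is injective on $P\otimes\bC$ and shifts all the Hodge types by the same amount. The types $(g,0)$ and $(0,g)$ both occur in $P$, so $V$ would contain two types whose values of $p-q$ differ by $2g$. This is impossible when the level of $V$ is less than $g$.

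\end{document}
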